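\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathsf{C}}
\newcommand{\BorelStoch}{\mathsf{BorelStoch}}
\newcommand{\FinStoch}{\mathsf{FinStoch}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cop}{\mathrm{copy}}
\newcommand{\del}{\mathrm{del}}
\newcommand{\samp}{\mathsf{samp}}
\newcommand{\ase}[1]{=_{#1\text{-a.s.}}}
\newcommand{\br}[3]{\langle #1,\,#2\rangle_{#3}}
\newcommand{\by}[1]{\;\overset{\text{\eqref{#1}}}{=}\;}

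\title{A Direct Proof of the\\ Blackwell--Sherman--Stein Theorem\\ in Categorical Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
	The \emph{Blackwell--Sherman--Stein Theorem} says that one statistical experiment can be garbled into another exactly when its distribution of posteriors is a dilation of the other's.
	Fritz, Gonda, Perrone and Rischel proved this in Markov categories, by first showing that every experiment is equivalent to a standard experiment.
	We give a shorter proof which omits that reduction.
	The dilation is written down in terms of the garbling and vice versa, and the two formulas are checked by chains of three and four equalities.
	This yields the theorem in its full generality, including the discrete and the prior-dependent versions.
	The calculation itself is valid in every Markov category with Bayesian inverses, representable or not.
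\end{abstract}

\tableofcontents

\section{Introduction}

	There are two natural ways of saying that an experiment $f$ reveals more about an unknown parameter than an experiment $g$.
	One may ask that the outcome of $g$ can be simulated from the outcome of $f$, or that the beliefs produced by $f$ are more spread out than those produced by $g$.
	That these requirements agree is one of the basic facts of mathematical statistics.
	It is also a good test for categorical probability, which tries to identify the formal properties of Markov kernels that such facts depend on.

	The following earlier work is the most relevant here.
	\begin{itemize}
		\item The classical theorem: For finitely many hypotheses, it goes back to Blackwell~\cite{blackwell1951,blackwell1953}. See~\cite{lecam1996,torgersen1991} for the contributions of Sherman and Stein and for the general measure-theoretic theory.
		\item Markov categories: We use the framework of Cho and Jacobs~\cite{chojacobs2019} and Fritz~\cite{fritz2020}, with their notions of almost sure equality and Bayesian inversion.
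		\item The categorical theorem: Fritz, Gonda, Perrone and Rischel~\cite[Theorem~5.13]{fgpr} established the equivalence in every a.s.-compatibly representable Markov category with conditionals. Theirs is the closest work to ours, and the only earlier proof in this generality that we know of. Bohinen and Perrone~\cite{bohinenperrone2025} build on it in their study of standard measures.
		\item Inversion as an adjoint: Bayesian inversion is a dagger, as shown for Borel kernels in~\cite{ddgs2018} and for Markov categories in~\cite[Section~13]{fritz2020}. Deterministic morphisms are coisometries for it~\cite{ensarguetperrone2023}. The two rules of calculation that we use are the elementary identities behind these facts.
	\end{itemize}
	The purpose of this paper is to simplify the proof of the categorical theorem.

\paragraph*{Outline and results.}

	Sections~\ref{sec:markov} and~\ref{sec:dominance} collect the definitions, and Section~\ref{sec:comparison} contains the proof.
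	For standard Borel spaces, the result (Theorem~\ref{thm:bss}) takes the following form.

	\begin{theorem*}
		Fix Markov kernels $f\colon\Theta\to X$ and $g\colon\Theta\to Y$ between standard Borel spaces and a prior $m$ on $\Theta$.
		Write $\hat f_m$ and $\hat g_m$ for the laws of the respective posteriors, which are measures on the space $P\Theta$ of probability measures on $\Theta$.
		Each of the following conditions implies the other:
		\begin{enumerate}[label=(\roman*)]
			\item Some kernel $c\colon X\to Y$ makes $cf$ agree with $g$ outside an $m$-null set.
			\item Some kernel $t\colon P\Theta\to P\Theta$ sends $\hat g_m$ to $\hat f_m$ and is such that $t(\,\cdot\,|\pi)$ has barycenter $\pi$ for $\hat g_m$-almost every $\pi$.
		\end{enumerate}
	\end{theorem*}

	The proof in~\cite{fgpr} is organized around the \emph{standard experiment} $\hat f\colon\Theta\to P\Theta$, and has three stages.
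	It identifies the Bayesian inverse of $\hat f$ (Lemma~5.11 there), then constructs a recovery map to show that $f$ and $\hat f$ are equally informative (Proposition~5.12), and finally compares $\hat f$ with $\hat g$.
	Each stage uses Bayes' rule to pass between the prior and the observations.

	We make this passage once, at the outset, after which $m$, $f$ and $g$ play no further role.
	If $u\colon X\to P\Theta$ and $v\colon Y\to P\Theta$ assign to each outcome its posterior, and $\dagger$ denotes Bayesian inversion, then the two implications are witnessed by
	\begin{equation}\label{eq:witnesses}
		t = u\,(vc)^\dagger \qquad\text{and}\qquad c = v^\dagger t^\dagger u .
	\end{equation}
	The first formula is checked by a chain of three equalities and the second by a chain of four.
	Each equality is one use of the hypothesis, of the definition of a Bayesian inverse, or of the definition of determinism.
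	Standard experiments do not appear, so nothing has to be proved about them.
	Remark~\ref{rem:comparison} says what the two proofs have in common.

	The calculation (Proposition~\ref{prop:main}) does not use the universal property of $P\Theta$.
	It therefore applies to finite sets and stochastic matrices, where there are no distribution objects.
	It also gives the prior-dependent theorem~\cite[Corollary~5.20]{fgpr} without a proof that parametric Markov categories are representable (Section~\ref{sec:priors}).

\section{Markov Categories}\label{sec:markov}

\subsection{Joint States and Bayesian Inverses}

	A \emph{Markov category} $\cC$ is a symmetric monoidal category whose unit $I$ is terminal and whose objects carry commutative comonoid structures $\cop_A\colon A\to A\otimes A$ and $\del_A\colon A\to I$, compatibly with $\otimes$.
	A \emph{state} is a morphism out of $I$.
	We write composition as juxtaposition and suppress associators and unitors.

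	For $h\colon W\to A$ and any two morphisms $a$ and $b$ out of $A$, put
	\[
		\br{a}{b}{h} \coloneqq (a\otimes b)\,\cop_A\,h .
	\]
	When $h$ is a state, this is the joint distribution obtained by feeding one sample from $h$ to both $a$ and $b$.
	Its marginals are $ah$ and $bh$.
	Swapping its outputs gives $\br{b}{a}{h}$, and composing it with $k\otimes l$ gives $\br{ka}{lb}{h}$.
	In particular, an equation between brackets remains true if the same morphism is applied to the second entry on both sides.

	\begin{definition}\label{def:basic}
		\leavevmode
		\begin{enumerate}[label=(\roman*)]
			\item Parallel morphisms $a,b$ out of $A$ are \emph{$h$-almost surely equal}, written $a\ase{h}b$, if $\br{\id}{a}{h}=\br{\id}{b}{h}$, or equivalently if $\br{a}{\id}{h}=\br{b}{\id}{h}$.
			\item A morphism $d\colon A\to B$ is \emph{deterministic} if $(d\otimes d)\,\cop_A=\cop_B\,d$.
			\item A \emph{Bayesian inverse} of $k\colon A\to B$ with respect to a state $p\colon I\to A$ is a morphism $k^\dagger\colon B\to A$ with $\br{\id}{k}{p}=\br{k^\dagger}{\id}{kp}$.
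		\end{enumerate}
	\end{definition}

	Composing the last two definitions with $a\otimes b$ gives our two rules.
	The \emph{copy rule} says that for deterministic $d$,
	\begin{equation}\tag{C}\label{C}
		\br{ad}{bd}{p}=\br{a}{b}{dp} .
	\end{equation}
	\emph{Bayes' rule}, which we state together with its mirror image, says that
	\begin{equation}\tag{B}\label{B}
		\br{a}{bk}{p}=\br{ak^\dagger}{b}{kp},
		\qquad
		\br{bk}{a}{p}=\br{b}{ak^\dagger}{kp} .
	\end{equation}
	Taking the first marginal in the definition of $k^\dagger$ also gives $k^\dagger kp=p$.

	One says that $\cC$ \emph{has conditionals} if every $\varphi\colon W\to A\otimes B$, with first marginal $\varphi_A$, can be written as
	\begin{equation}\label{eq:conditional}
		\varphi=(\id_A\otimes\varphi_{|A})\,(\cop_A\otimes\id_W)\,(\varphi_A\otimes\id_W)\,\cop_W
	\end{equation}
	for some $\varphi_{|A}\colon A\otimes W\to B$.
	For $W=I$ this reads $\varphi=\br{\id}{\varphi_{|A}}{\varphi_A}$.
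	The choice $\varphi=\br{k}{\id}{p}$ shows that $\cC$ then \emph{has Bayesian inverses}, meaning that $k^\dagger$ exists for all $k$ and $p$.

\subsection{Adding a Parameter}\label{sec:parameter}

	This subsection is needed only for Section~\ref{sec:priors}.
	For an object $W$, the \emph{parametric Markov category} $\cC_W$ of~\cite[Section~2.2]{fgpr} has the objects of $\cC$ and the hom-sets $\cC_W(A,B)=\cC(W\otimes A,B)$.
	Two morphisms are composed or tensored by handing a copy of $W$ to each, and the structure morphisms discard $W$.
	The axioms are inherited from $\cC$ through the comonoid laws of $W$.
	Unfolding the definitions gives three facts.
	\begin{enumerate}[label=(P\arabic*)]
		\item\label{P1} If $\cC$ has conditionals, then $\cC_W$ has Bayesian inverses.
			Indeed, up to the order of the inputs of $\varphi_{|A}$, equation~\eqref{eq:conditional} says that the state $\varphi$ of $\cC_W$ equals $\br{\id}{\varphi_{|A}}{\varphi_A}$ there.
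		\item\label{P2} A morphism $W\otimes A\to B$ is deterministic in $\cC_W$ if and only if it is so in $\cC$.
			The two equations coincide, since $\cop_{W\otimes A}$ copies $W$ and $A$ separately.
		\item\label{P3} For $p\colon W\to A$, put $h=(\id_W\otimes p)\,\cop_W$.
			Then $a\ase{p}b$ in $\cC_W$ if and only if $a\ase{h}b$ in $\cC$.
			The second equation arises from the first by keeping a copy of the input $W$ as an extra output, and the first from the second by discarding that output.
	\end{enumerate}

\section{Representability and Second-Order Dominance}\label{sec:dominance}

	The notions in this section are those of~\cite[Sections~3 and~4]{fgpr}.

	\begin{definition}
		A Markov category is \emph{representable} if each object $B$ comes with a morphism $\samp_B\colon PB\to B$ such that every $a\colon A\to B$ equals $\samp_B\,a^\sharp$ for exactly one deterministic $a^\sharp\colon A\to PB$.
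		It is \emph{a.s.-compatibly representable} if in addition
		\begin{equation}\label{eq:compatible}
			a^\sharp\ase{h}b^\sharp \quad\Longleftrightarrow\quad a\ase{h}b
		\end{equation}
		for all $a,b\colon A\to B$ and $h\colon W\to A$.
	\end{definition}

	Fix an object $\Theta$ and abbreviate $\samp_\Theta$ to $\samp$.
	The \emph{barycenter map} is
	\[
		e\coloneqq(\samp\,\samp_{P\Theta})^\sharp\colon PP\Theta\to P\Theta .
	\]
	This is the algebra map denoted $P\samp$ in~\cite{fgpr}.

	\begin{definition}
		Let $\mu$ and $\nu$ be states on $P\Theta$.
		A \emph{$\nu$-dilation} is a morphism $t\colon P\Theta\to P\Theta$ with $e\,t^\sharp\ase{\nu}\id$.
		If $t\nu=\mu$ for some $\nu$-dilation $t$, then $\nu$ \emph{second-order dominates} $\mu$, written $\mu\sqsubseteq\nu$.
	\end{definition}

	The dilation condition can be expressed without $e$, as observed in~\cite[Lemma~4.4]{fgpr}.

	\begin{lemma}\label{lem:dilation}
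		In an a.s.-compatibly representable Markov category, let $h\colon W\to A$ and $t,d\colon A\to P\Theta$, with $d$ deterministic.
		Then
		\[
			e\,t^\sharp\ase{h}d \quad\Longleftrightarrow\quad \samp\,t\ase{h}\samp\,d .
		\]
		In particular, $t\colon P\Theta\to P\Theta$ is a $\nu$-dilation if and only if $\samp\,t\ase{\nu}\samp$.
	\end{lemma}
	\begin{proof}
		The morphism $e\,t^\sharp$ is deterministic, and $\samp\,e\,t^\sharp=\samp\,\samp_{P\Theta}\,t^\sharp=\samp\,t$.
		Hence $e\,t^\sharp=(\samp\,t)^\sharp$.
		Since also $d=(\samp\,d)^\sharp$, the claim is an instance of~\eqref{eq:compatible}.
	\end{proof}

	\begin{example}\label{ex:borel}
		The Markov category $\BorelStoch$ of standard Borel spaces and Markov kernels has conditionals, and its deterministic morphisms are the measurable maps~\cite[Examples~11.7 and~10.5]{fritz2020}.
		It is representable, with $PB$ the space of probability measures on $B$ and $\samp_B(T|\pi)=\pi(T)$.
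		The relation $a\ase{h}b$ says that for each $w$ and each measurable $T$, the functions $a(T|\,\cdot\,)$ and $b(T|\,\cdot\,)$ agree $h(\,\cdot\,|w)$-almost everywhere.
		Letting $T$ run through a countable generating algebra shows that the maps $a^\sharp$ and $b^\sharp$ then agree $h(\,\cdot\,|w)$-almost everywhere, so~\eqref{eq:compatible} holds.
		A $\nu$-dilation is a kernel $t$ such that $t(\,\cdot\,|\pi)$ has barycenter $\pi$ for $\nu$-almost every $\pi$.
	\end{example}

\section{Comparison of Experiments}\label{sec:comparison}

\subsection{From Garblings to Dilations and Back}

	An \emph{experiment} is a morphism out of $\Theta$, and a \emph{prior} is a state $m$ on $\Theta$.
	A \emph{garbling} of $f\colon\Theta\to X$ into $g\colon\Theta\to Y$ relative to $m$ is a morphism $c\colon X\to Y$ with $cf\ase{m}g$.
	In the next statement, the reader may think of $Z$ as a space of beliefs, of $u$ and $v$ as computing posteriors, and of $s$ as sampling from a belief.

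	\begin{proposition}\label{prop:main}
		In a Markov category with Bayesian inverses, let $f\colon\Theta\to X$ and $g\colon\Theta\to Y$ be experiments and $m$ a prior.
		Suppose that $f$ and $g$ have Bayesian inverses with respect to $m$ of the form
		\[
			f^\dagger=su, \qquad g^\dagger=sv,
		\]
		where $s\colon Z\to\Theta$ is arbitrary and $u\colon X\to Z$ and $v\colon Y\to Z$ are deterministic.
		Put $\mu=ufm$ and $\nu=vgm$.
		Then these conditions are equivalent:
		\begin{enumerate}[label=(\roman*)]
			\item\label{it:garbling} There is $c\colon X\to Y$ with $cf\ase{m}g$.
			\item\label{it:dilation} There is $t\colon Z\to Z$ with $t\nu=\mu$ and $st\ase{\nu}s$.
		\end{enumerate}
	\end{proposition}
	\begin{proof}
		Put $p=fm$ and $q=gm$, so that $\mu=up$ and $\nu=vq$.
		By~\eqref{B}, we have $\br{\id}{cf}{m}=\br{su}{c}{p}$ and $\br{\id}{g}{m}=\br{sv}{\id}{q}$.
		Thus $cf\ase{m}g$ means
		\begin{equation}\tag{G}\label{G}
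			\br{su}{c}{p}=\br{sv}{\id}{q},
		\end{equation}
		while $st\ase{\nu}s$ means
		\begin{equation}\tag{D}\label{D}
			\br{st}{\id}{\nu}=\br{s}{\id}{\nu}.
		\end{equation}

		\medskip\noindent
		\ref{it:garbling} $\Rightarrow$ \ref{it:dilation}:
		The second marginal of~\eqref{G} is $cp=q$, so $vcp=\nu$.
		Invert $vc$ with respect to $p$ and put $t\coloneqq u\,(vc)^\dagger$.
		Then $t\nu=up=\mu$, and
		\[
			\br{st}{\id}{\nu}
			\by{B} \br{su}{vc}{p}
			\by{G} \br{sv}{v}{q}
			\by{C} \br{s}{\id}{\nu} .
		\]

		\medskip\noindent
		\ref{it:dilation} $\Rightarrow$ \ref{it:garbling}:
		Invert $t$ with respect to $\nu$ and $v$ with respect to $q$, and put $c\coloneqq v^\dagger t^\dagger u$.
		Since $up=\mu=t\nu$,
		\[
			\br{su}{c}{p}
			\by{C} \br{s}{v^\dagger t^\dagger}{\mu}
			\by{B} \br{st}{v^\dagger}{\nu}
			\by{D} \br{s}{v^\dagger}{\nu}
			\by{B} \br{sv}{\id}{q} . \qedhere
		\]
	\end{proof}

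	\begin{example}
		The category $\FinStoch$ of finite sets and stochastic matrices has Bayesian inverses but is not representable.
		Proposition~\ref{prop:main} still applies to any two experiments, with $Z$ the finite set of all posteriors $f^\dagger(\,\cdot\,|x)$ and $g^\dagger(\,\cdot\,|y)$.
		Wherever the denominators are nonzero, the two constructions read
		\[
			t(z|z')=\frac{1}{\nu(z')}\sum_{\substack{x\,:\,u(x)=z\\ y\,:\,v(y)=z'}}p(x)\,c(y|x),
			\qquad
			c(y|x)=\frac{q(y)\;t\bigl(u(x)\,\big|\,v(y)\bigr)}{\mu\bigl(u(x)\bigr)} .
		\]
	\end{example}

\subsection{The Blackwell--Sherman--Stein Theorem for a Fixed Prior}

	\begin{definition}
		In an a.s.-compatibly representable Markov category with conditionals, the \emph{standard measure} of an experiment $f$ with respect to a prior $m$ is the state $\hat f_m\coloneqq(f^\dagger)^\sharp f m$ on $P\Theta$.
	\end{definition}

	Any two choices of $f^\dagger$ are $fm$-almost surely equal by definition.
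	Applying~\eqref{eq:compatible} and taking a marginal shows that they give the same $\hat f_m$.

	\begin{theorem}[Blackwell--Sherman--Stein, in the form of {\cite[Theorem~5.13]{fgpr}}]\label{thm:bss}
		Suppose that $\cC$ is a.s.-compatibly representable and has conditionals.
		For all $f\colon\Theta\to X$, $g\colon\Theta\to Y$ and $m\colon I\to\Theta$, these conditions are equivalent:
		\begin{enumerate}[label=(\roman*)]
			\item There is $c\colon X\to Y$ with $cf\ase{m}g$.
			\item We have $\hat f_m\sqsubseteq\hat g_m$: some $\hat g_m$-dilation $t$ satisfies $t\,\hat g_m=\hat f_m$.
		\end{enumerate}
	\end{theorem}
	\begin{proof}
		Apply Proposition~\ref{prop:main} with $Z=P\Theta$, $s=\samp$, $u=(f^\dagger)^\sharp$ and $v=(g^\dagger)^\sharp$.
		Then $\mu=\hat f_m$ and $\nu=\hat g_m$, and by Lemma~\ref{lem:dilation} the condition $st\ase{\nu}s$ says that $t$ is a $\hat g_m$-dilation.
	\end{proof}

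	By Example~\ref{ex:borel}, the theorem in the introduction is the case $\cC=\BorelStoch$.

	An object $\Theta$ is \emph{discrete} with respect to $m$ if $m$-almost surely equal morphisms out of $\Theta$ are equal.
	A countable space with a prior of full support is an example.
	For such objects, Theorem~\ref{thm:bss} immediately gives~\cite[Corollary~5.15]{fgpr}.

	\begin{corollary}
		If in Theorem~\ref{thm:bss} the object $\Theta$ is discrete with respect to $m$, then $\hat f_m\sqsubseteq\hat g_m$ holds if and only if $cf=g$ for some $c\colon X\to Y$.
	\end{corollary}

	\begin{remark}\label{rem:comparison}
		The idea that Bayesian inversion exchanges garblings and dilations is taken from~\cite{fgpr}, where the same two basic moves~\eqref{B} and~\eqref{C} are made in string diagrams.
		Unwinding the three stages of that proof produces the dilation $(vcu^\dagger)^\dagger$, where $u^\dagger$ is the recovery map.
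		Our $u(vc)^\dagger$ needs one inversion instead of two nested ones, and $u$ is never inverted.
		In the other direction, unwinding produces the same garbling $v^\dagger t^\dagger u$ as ours, and the saving lies in verifying it directly.
	\end{remark}

	\begin{remark}
		The formulas~\eqref{eq:witnesses} are suggested by the dagger category of probability spaces and almost sure classes of morphisms~\cite{ddgs2018,fritz2020,ensarguetperrone2023}.
		There $cf=g$ is equivalent to $suc^\dagger=sv$, and one can pass between this equation and $st=s$ because $uu^\dagger=\id$ and $vv^\dagger=\id$.
		To argue in this way, one must first show that composition descends to almost sure classes, that inversion is a functorial involution, and that deterministic morphisms are coisometries.
		The proof of Proposition~\ref{prop:main} needs none of these preliminaries.
	\end{remark}

\subsection{The Blackwell--Sherman--Stein Theorem for Varying Priors}\label{sec:priors}

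	Let $\cC$, $f$ and $g$ be as in Theorem~\ref{thm:bss}, and let $m\colon W\to\Theta$ be any morphism, regarded as a family of priors.
	Then $m$ is a state of $\cC_W$, and $f$ and $g$ become morphisms of $\cC_W$ that ignore the parameter.
	By~\ref{P1}, they have Bayesian inverses $f^\dagger\colon W\otimes X\to\Theta$ and $g^\dagger\colon W\otimes Y\to\Theta$.
	Form $u=(f^\dagger)^\sharp$ and $v=(g^\dagger)^\sharp$ in $\cC$.
	The standard measures are now the composites $\hat f_m=ufm$ and $\hat g_m=vgm$ in $\cC_W$.

	\begin{corollary}\label{cor:priors}
		The following conditions, whose equations are read in $\cC_W$, are equivalent:
		\begin{enumerate}[label=(\roman*)]
			\item There is $c\colon W\otimes X\to Y$ with $cf\ase{m}g$.
			\item There is $t\colon W\otimes P\Theta\to P\Theta$ with $t\,\hat g_m=\hat f_m$ and $e\,t^\sharp\ase{\hat g_m}\id$.
		\end{enumerate}
	\end{corollary}
	\begin{proof}
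		By~\ref{P1} and~\ref{P2}, Proposition~\ref{prop:main} applies in $\cC_W$ to $u$, $v$ and $s=\del_W\otimes\samp$.
		It remains to see that $st\ase{\hat g_m}s$ is equivalent to $e\,t^\sharp\ase{\hat g_m}\id$ in $\cC_W$.
		By~\ref{P3}, this is Lemma~\ref{lem:dilation} in $\cC$, with $h=(\id_W\otimes\hat g_m)\,\cop_W$ and the deterministic projection $d=\del_W\otimes\id_{P\Theta}$.
	\end{proof}

	The case $W=P\Theta$ and $m=\samp$ is~\cite[Corollary~5.20]{fgpr}.
	In $\BorelStoch$, it says that garblings can be chosen for all priors, measurably in the prior, exactly when dilations between the standard measures can be so chosen.

\begin{thebibliography}{10}

\bibitem{blackwell1951}
D.~Blackwell.
Comparison of experiments.
In \emph{Proceedings of the Second Berkeley Symposium on Mathematical Statistics and Probability}, pages 93--102, 1951.

\bibitem{blackwell1953}
D.~Blackwell.
Equivalent comparisons of experiments.
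\emph{Ann. Math. Statist.}, 24:265--272, 1953.

\bibitem{bohinenperrone2025}
M.~Bohinen and P.~Perrone.
Categorical algebra of conditional probability, 2025.
arXiv:2502.14941.

\bibitem{chojacobs2019}
K.~Cho and B.~Jacobs.
Disintegration and Bayesian inversion via string diagrams.
\emph{Math. Structures Comput. Sci.}, 29:938--971, 2019.
arXiv:1709.00322.

\bibitem{ddgs2018}
F.~Dahlqvist, V.~Danos, I.~Garnier, and A.~Silva.
Borel kernels and their approximation, categorically, 2018.
arXiv:1803.02651.

\bibitem{ensarguetperrone2023}
N.~Ensarguet and P.~Perrone.
Categorical probability spaces, ergodic decompositions, and transitions to equilibrium, 2023.
arXiv:2310.04267.

\bibitem{fritz2020}
T.~Fritz.
A synthetic approach to Markov kernels, conditional independence and theorems on sufficient statistics.
\emph{Adv. Math.}, 370:107239, 2020.
arXiv:1908.07021.

\bibitem{fgpr}
T.~Fritz, T.~Gonda, P.~Perrone, and E.~F.~Rischel.
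Representable Markov categories and comparison of statistical experiments in categorical probability.
\emph{Theoret. Comput. Sci.}, 961:113896, 2023.
arXiv:2010.07416.

\bibitem{lecam1996}
L.~Le~Cam.
Comparison of experiments: a short review.
In \emph{Statistics, Probability and Game Theory}, IMS Lecture Notes Monogr. Ser.~30, pages 127--138, 1996.

\bibitem{torgersen1991}
E.~Torgersen.
\emph{Comparison of Statistical Experiments}.
Cambridge University Press, 1991.

\end{thebibliography}

\end{document}
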